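\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\TA}{\mathrm{TA}}
\newcommand{\idx}{\mathit{index}}
\newcommand{\announce}[2]{\begin{center}\fbox{\begin{minipage}{0.75\textwidth}
  \textbf{Theorem~\ref{#1}:} \emph{#2}\end{minipage}}\end{center}}

\title{A short proof that Knuth-Bendix constraint solving\\ is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Korovin and Voronkov that the
  existential theory of a term algebra with a Knuth-Bendix order is
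  NP-complete, by reading a certificate of polynomial size directly off an
  arbitrary solution.
\end{abstract}

\section{Introduction}

An ordering constraint asks for ground terms that satisfy given equations and
inequalities. Theorem provers can use such constraints to recognize
unnecessary inferences, and the order involved is often that of
\citet{KB70}. For this order, \citet{KV00} showed that solvability is
decidable, and later that it is in NP \citep{KV05}. Their proof of the NP
bound rewrites a constraint through several normal forms. Much of the effort
goes into keeping the constraint small while new variables are introduced,
and into the treatment of a unary symbol of weight zero.

In this paper we prove the same theorem, for all signatures and all
Knuth-Bendix orders, without such a rewriting process. We attach to each ground
term a pair of numbers, its \emph{rank}. Given a solution, we decompose an
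inequality into an inequality between arguments only if both sides have the
same rank and this rank is already taken by a subterm of the input. Ranks
decrease under decomposition, so there are only quadratically many steps. An
inequality that remains undecided lies at a rank where nothing prescribes the
shape of a term, and so it can be handled by counting. A symbol of weight zero
costs only the second component of the rank.

Section~\ref{sec:prelim} contains the definitions and the statements of the
results. In Section~\ref{sec:ranks} we introduce ranks and count the terms of
a given rank. Section~\ref{sec:flat} translates constraints into arithmetic;
its Lemma~\ref{lem:complete} is the heart of the proof. The theorems are
derived in Section~\ref{sec:main}. In Section~\ref{sec:related} we compare the
argument with earlier ones and say which ideas are borrowed.

\section{Preliminaries}
\label{sec:prelim}

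Throughout, $\Sigma$ is a finite signature containing a constant $a$, and
$\TA(\Sigma)$ is the algebra of its ground terms. The set $\nat$ of natural
numbers includes $0$. Tuples of numbers are compared lexicographically.

\begin{definition}[weight and precedence]
  A \emph{weight function} is a map $w:\Sigma\to\nat$ that is positive on
  constants and vanishes on at most one unary symbol. The letter $f$ is
  reserved for this unary symbol, if there is one. The \emph{weight} of a
  ground term is given by $|g(t_1,\ldots,t_d)|=w(g)+|t_1|+\dots+|t_d|$; it is
  always positive. A \emph{precedence} is a strict total order $\gg$ on
  $\Sigma$ in which $f$, if present, is greatest.
\end{definition}

\begin{definition}[Knuth-Bendix order]
  For ground terms $s=g(s_1,\ldots,s_d)$ and $t=g'(t_1,\ldots,t_{d'})$, put
  $s\succ t$ if
  \begin{enumerate}
    \item[(K1)] $|s|>|t|$, or
    \item[(K2)] $|s|=|t|$ and $g\gg g'$, or
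    \item[(K3)] $|s|=|t|$, $g=g'$, and there is an $i$ such that
      $s_i\succ t_i$ and $s_j=t_j$ for all $j<i$.
  \end{enumerate}
\end{definition}

As in \citep{KV05}, the data $\Sigma$, $w$ and $\gg$ are arbitrary but fixed,
and we work in the two-sorted structure $\TA^+(\Sigma)$. It consists of
$\TA(\Sigma)$ with $\succ$, the structure $(\nat,0,1,+,>)$, and the function
$|\cdot|$ from the first to the second. A \emph{constraint} is a conjunction
of atomic formulas of $\TA^+(\Sigma)$. A formula is \emph{arithmetical} if it
is in the language of $(\nat,0,1,+,>)$. A \emph{solution} of a formula is an
assignment $\theta$ to its free variables that makes it true, and $s\theta$
is the value of the term $s$ under $\theta$.

Besides the NP-hardness of two standard satisfiability problems, we use only
the following classical results.

\begin{fact}[\citealp{KB70}; see also \citealp{BN98}]
\label{fact:wo}
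  The relation $\succ$ is a well-founded strict total order on ground terms.
\end{fact}

\begin{fact}[\citealp{BT76,Pap81}]
\label{fact:ilp}
  Solvability over $\nat$ of systems of linear equations and inequalities with
  integer coefficients is in NP. Hence, by guessing the outcome of each atomic
  comparison, so is satisfiability of existential arithmetical formulas.
\end{fact}

We will prove the following two theorems, both due to \citet{KV05}.

\announce{thm:np}{Whatever the Knuth-Bendix order, the existential theory of
$\TA^+(\Sigma)$, and with it constraint solving, belongs to NP.}

\announce{thm:main}{If $\Sigma$ has two or more symbols, then the existential
theory of $(\TA(\Sigma),\succ)$ is NP-complete.}

The plan is this. With each constraint $D$ of a simple shape we associate an
arithmetical formula $A(D)$ whose satisfiability implies that of $D$. The
converse may fail, but we show that it can be restored by adding a few atoms
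to $D$. The algorithm guesses these atoms and applies Fact~\ref{fact:ilp}.

\section{Ranks}
\label{sec:ranks}

\begin{definition}[rank]
  The \emph{height} of a ground term $t$ is the largest $h$ such that $t$ has
  the form $f^h(s)$; it is $0$ if $\Sigma$ has no symbol $f$. The \emph{rank}
  of $t$ is the pair $\rho(t)=(|t|,h)$. For a symbol $g$ of arity $d$ and
  pairs $r_i=(u_i,h_i)\in\nat^2$, let
  \[
    \hat g(r_1,\ldots,r_d)=
    \begin{cases}
      (u_1,\;h_1+1) & \text{if } g=f,\\
      (w(g)+u_1+\dots+u_d,\;0) & \text{otherwise.}
    \end{cases}
  \]
\end{definition}

\begin{lemma}
\label{lem:rank}
  Ranks have the following properties.
  \begin{enumerate}
    \item[(a)] $\rho(g(t_1,\ldots,t_d))=\hat g(\rho(t_1),\ldots,\rho(t_d))$.
    \item[(b)] If $r_1,\ldots,r_d$ have positive first components, then
      $\hat g(r_1,\ldots,r_d)>r_i$ for each $i$. In particular, a ground term
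      has greater rank than each of its arguments.
    \item[(c)] If $\rho(s)>\rho(t)$, then $s\succ t$. Consequently $s\succ t$
      implies $\rho(s)\geq\rho(t)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (a) restates the definitions. In (b) the height grows if $g=f$; for any
  other nonconstant $g$ the weight grows, since $d\geq2$ or $w(g)>0$. In (c),
  if $|s|>|t|$ use (K1). Otherwise $|s|=|t|$, and for the height $h$ of $t$ we
  have $s=f^h(s')$ and $t=f^h(t')$, where $s'$ has top symbol $f$ and $t'$
  does not. Then $s'\succ t'$ by (K2), and $h$ applications of (K3) give
  $s\succ t$.
\end{proof}

We need to say in arithmetic that a rank contains sufficiently many terms. Let
$c(u)\in\nat\cup\{\infty\}$ be the number of ground terms of rank $(u,0)$, and
for $N\geq1$ let $c_N(u)=\min(N,c(u))$.

\begin{lemma}
\label{lem:periodic}
  There are positive integers $K$ and $p$ such that $c_N(u+p)=c_N(u)$ for all
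  $N\geq1$ and all $u\geq K+pN$.
\end{lemma}
\begin{proof}
  A \emph{context} is an expression $E=g(a,\ldots,a,\square,a,\ldots,a)$ with
  exactly one hole $\square$, and $E[t]$ is the result of putting $t$ in the
  hole. The number $|E|=|E[t]|-|t|$ does not depend on $t$, and is positive
  unless $g=f$.

  Suppose that there are two different contexts $E$ and $F$, named so that
  $E\neq f(\square)$. Then $E[F[s]]\neq F[E[t]]$ for all $s,t$: either the top
  symbols differ, or the argument at the hole of $E$ is $F[s]$ on the left and
  $a$ on the right. So the injections $t\mapsto E[E[F[t]]]$ and
  $t\mapsto E[F[E[t]]]$ have disjoint images. Both send rank $(u,0)$ to rank
  $(u+p,0)$, where $p=2|E|+|F|>0$. Thus
  \[
    c(u+p)\geq 2c(u)\qquad\text{for all } u .
  \]
  Choose $K$ so that every residue class modulo $p$ on which $c$ is not
  identically zero contains some $v\leq K$ with $c(v)\geq1$. For
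  $u\geq K+pN$ in such a class we have $c(u)\geq2^N$, so
  $c_N(u+p)=c_N(u)=N$. On the other classes both sides are $0$.

  If there is at most one context, then $\Sigma$ consists of constants and at
  most one unary symbol. Let $K$ be the largest weight of a constant, and let
  $u>K$. If there is a unary symbol $g\neq f$, take $p=w(g)$; then
  $t\mapsto g(t)$ is a bijection from the terms of rank $(u,0)$ to those of
  rank $(u+p,0)$. Otherwise only constants have height $0$, so $c(u)=0$ and we
  take $p=1$.
\end{proof}

\begin{lemma}
\label{lem:index}
  Given $N\geq1$, one can construct in time polynomial in $N$ an existential
  arithmetical formula $\idx_N(u,h,k)$ that is true exactly when $k<N$ and
  there are more than $k$ ground terms of rank $(u,h)$.
\end{lemma}
\begin{proof}
  Let $e=\infty$ if $f$ is present and $e=1$ otherwise. Every height is less
  than $e$, and for $h<e$ the map $t\mapsto f^h(t)$ shows that there are $c(u)$
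  terms of rank $(u,h)$. So we must express $h<e\wedge k<c_N(u)$. It also
  follows that there are $e\cdot c(v)$ terms of weight $v$, where
  $\infty\cdot0=0$. Sorting terms by their top symbol $g$, of arity $d$, and
  the weights of their arguments, we get
  \[
    c(u)=\sum_{g\neq f}\ \
      \sum_{\substack{v_1,\ldots,v_d\geq1\\ w(g)+v_1+\dots+v_d=u}}\ \
      \prod_{i=1}^{d}\bigl(e\cdot c(v_i)\bigr).
  \]
  Each $v_i$ here is less than $u$, and since $\Sigma$ is fixed the number of
  summands is polynomial in $u$. Evaluating this recurrence with all factors,
  products and sums capped at $N$ yields $c_N$. We can therefore tabulate
  $c_N(j)$ for $j<L+p$, where $L=K+pN$, in time polynomial in $N$. By
  Lemma~\ref{lem:periodic}, $k<c_N(u)$ is equivalent to
  \[
    \bigvee_{j<L}\bigl(u=j\wedge k<c_N(j)\bigr)\ \vee
    \bigvee_{L\leq j<L+p}\exists z\,\bigl(u=j+pz\wedge k<c_N(j)\bigr).
  \]
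  It remains to add the conjunct $h=0$ when $f$ is absent.
\end{proof}

\section{From flat constraints to linear arithmetic}
\label{sec:flat}

\begin{definition}[flat constraint]
  A \emph{flat constraint} $D$ consists of a finite set of term variables and
  a set of atoms over these variables, read as a conjunction. Each atom is a
  \emph{comparison} $x\succ y$ or a \emph{definition} $x=g(x_1,\ldots,x_d)$ of
  $x$, where $d\geq0$. No variable may have two definitions. A variable with
  none is \emph{undefined}. An \emph{extension} of $D$ is a flat constraint
  obtained from $D$ by adding atoms, together with any new variables they
  contain.
\end{definition}

Call a comparison $x\succ y$ of $D$ \emph{decomposed} if $D$ contains
definitions $x=g(x_1,\ldots,x_d)$ and $y=g'(y_1,\ldots,y_{d'})$ such that
either
\begin{itemize}
  \item $g\gg g'$, or
  \item $g=g'$ and, for some $i$, the comparison $x_i\succ y_i$ is in $D$ and
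    $x_j$ is the same variable as $y_j$ for all $j<i$.
\end{itemize}

For each variable $x$ of $D$ take three numerical unknowns $u_x,h_x,k_x$, and
write $r_x=(u_x,h_x)$. The pair $r_x$ stands for the rank of $x$. For
undefined $x$, the number $k_x$ stands for the position of $x$ among the terms
of that rank. Let $N$ be the number of variables of $D$. The formula $A(D)$ is
the conjunction of the following conditions.
\begin{enumerate}
  \item[(A1)] $u_x>0$ for each variable $x$, and
    $r_x=\hat g(r_{x_1},\ldots,r_{x_d})$ for each definition
    $x=g(x_1,\ldots,x_d)$.
  \item[(A2)] $\idx_N(u_x,h_x,k_x)$ for each undefined variable $x$.
  \item[(A3)] For each comparison $x\succ y$,
    \[
      \begin{array}{ll}
        r_x\geq r_y & \text{if it is decomposed,}\\
        (u_x,h_x,k_x)>(u_y,h_y,k_y) & \text{if $x$ and $y$ are both undefined,}\\
        r_x>r_y & \text{in all other cases.}
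      \end{array}
    \]
\end{enumerate}
By Lemma~\ref{lem:index}, $A(D)$ is an existential arithmetical formula
computable from $D$ in polynomial time.

\begin{lemma}
\label{lem:sound}
  Let $D$ be a flat constraint. For every solution of $A(D)$ there is a
  solution $\sigma$ of $D$ with $|x\sigma|=u_x$ for all variables $x$ of $D$.
\end{lemma}
\begin{proof}
  We define a ground term $x\sigma$ of rank $r_x$ by induction on $r_x$. If
  $x$ is undefined, let $x\sigma$ be the $(k_x+1)$-st smallest term of rank
  $r_x$; it exists by (A2) and Fact~\ref{fact:wo}. If $x$ has the definition
  $x=g(x_1,\ldots,x_d)$, then $r_{x_i}<r_x$ for all $i$ by (A1) and
  Lemma~\ref{lem:rank}(b), so we may put
  $x\sigma=g(x_1\sigma,\ldots,x_d\sigma)$. This term has rank $r_x$ by (A1) and
  Lemma~\ref{lem:rank}(a). Thus $\sigma$ satisfies all definitions.

  We verify the comparisons $x\succ y$ of $D$, again by induction on $r_x$. By
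  (A3) we have $r_x\geq r_y$, and if $r_x>r_y$ then Lemma~\ref{lem:rank}(c)
  applies. If $r_x=r_y$, then (A3) leaves two possibilities. In the first, $x$
  and $y$ are undefined and $k_x>k_y$, so $x\sigma\succ y\sigma$ by
  construction. In the second, the comparison is decomposed. Since
  $|x\sigma|=|y\sigma|$, it then holds either by (K2), or by (K3) and the
  induction hypothesis for $x_i\succ y_i$.
\end{proof}

The next lemma is the main step.

\begin{lemma}
\label{lem:complete}
  Let $C$ be a flat constraint with $n$ variables and $\ell$ comparisons, and
  let $\theta$ be a solution of $C$ that gives different values to different
  variables. Then $C$ has an extension $D$ by at most $3n\ell$ atoms such that
  $A(D)$ has a solution with $u_x=|x\theta|$ for all variables $x$ of $C$.
\end{lemma}
\begin{proof}
  Take a variable $[t]$ for every ground term $t$. Since $\theta$ is
  injective, we may identify each variable $x$ of $C$ with $[x\theta]$. For
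  $t=g(t_1,\ldots,t_d)$ let $\delta(t)$ be the definition
  $[t]=g([t_1],\ldots,[t_d])$. All definitions in $C$ are of this form. Put
  \[
    W=\{\rho(x\theta)\mid x\text{ is a variable of }C\},
  \]
  a set of at most $n$ ranks. Let $D$ be the closure of $C$ under the following
  rule, in which $W$ stays fixed.
  \begin{quote}
    If $[s]\succ[t]$ is present and $\rho(s)=\rho(t)\in W$, add $\delta(s)$
    and $\delta(t)$. If moreover $s=g(s_1,\ldots,s_d)$ and
    $t=g(t_1,\ldots,t_d)$ have the same top symbol, add $[s_i]\succ[t_i]$ for
    the least $i$ with $s_i\neq t_i$.
  \end{quote}
  Every comparison $[s]\succ[t]$ of $C$ satisfies $s\succ t$, and by (K3) the
  rule preserves this property; in particular $i$ exists. The only definition
  that $[t]$ can receive is $\delta(t)$.

  Each comparison produces at most one further comparison, and that one is
  between terms of smaller rank by Lemma~\ref{lem:rank}(b). The rule applies
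  only at ranks in $W$. So it applies at most $n$ times along the sequence
  that starts from a given comparison of $C$, adding at most three atoms each
  time. Hence $D$ is an extension of $C$ by at most $3n\ell$ atoms. Note also
  that
  \begin{equation}
  \label{eq:W}
    \text{if $[t]$ has a definition in $D$, then $\rho(t)\in W$,}
  \end{equation}
  because this is true of $C$ and is preserved by the rule.

  For each variable $[t]$ of $D$, let $r_{[t]}=\rho(t)$, and let $k_{[t]}$ be
  the number of variables $[t']$ of $D$ with $\rho(t')=\rho(t)$ and
  $t\succ t'$. Then (A1) holds by Lemma~\ref{lem:rank}(a). Condition (A2) holds
  because these $t'$ and $t$ itself are $k_{[t]}+1\leq N$ different terms of
  rank $\rho(t)$. For (A3), take a comparison $[s]\succ[t]$ of $D$. By
  Lemma~\ref{lem:rank}(c) there are three cases.
  \begin{enumerate}
    \item $\rho(s)>\rho(t)$. Then all three inequalities in (A3) are true.
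    \item $\rho(s)=\rho(t)\in W$. Then the rule has been applied, and if the
      top symbols differ, that of $s$ is the greater since $s\succ t$. So the
      comparison is decomposed, and $r_{[s]}\geq r_{[t]}$ as required.
    \item $\rho(s)=\rho(t)\notin W$. Then $[s]$ and $[t]$ are both undefined
      by \eqref{eq:W}, and $k_{[s]}>k_{[t]}$ since $s\succ t$.\qedhere
  \end{enumerate}
\end{proof}

\begin{example}
  Let $\Sigma$ consist of a unary symbol $g$ and constants $b\gg a$, all of
  weight $1$. For each $m\geq1$, the constraint $x=g(z)\wedge y\succ x$ has
  the solution $z\theta=g^m(a)$, $x\theta=g^{m+1}(a)$, $y\theta=g^{m+1}(b)$.
  Comparing $y\theta$ with $x\theta$ takes $m+1$ uses of (K3), but the rule
  applies only twice, whatever $m$ is. It first adds $y=g(y')$ and
  $y'\succ z$, and then $y'=g(y'')$, $z=g(z')$ and $y''\succ z'$. The rank
  $(m,0)$ of $y''$ and $z'$ lies outside $W$, and all that $A(D)$ needs to know
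  about it is that it contains two terms.
\end{example}

\section{Main results}
\label{sec:main}

\begin{theorem}
\label{thm:np}
  Whatever the Knuth-Bendix order, the existential theory of $\TA^+(\Sigma)$,
  and with it constraint solving, belongs to NP.
\end{theorem}
\begin{proof}
  We have to test a quantifier-free formula $\varphi$ for satisfiability. Let
  $T$ be the set of all $\Sigma$-terms occurring in $\varphi$, including
  subterms and variables. With a surjection $\nu:T\to\{1,\ldots,n\}$ we
  associate two objects.
  \begin{itemize}
    \item The constraint $C_\nu$ has new variables $x_1,\ldots,x_n$, the
      comparisons $x_{i+1}\succ x_i$ for $1\leq i<n$, and the definition
      $x_{\nu(s)}=g(x_{\nu(s_1)},\ldots,x_{\nu(s_d)})$ for each
      $s=g(s_1,\ldots,s_d)$ in $T$.
    \item The arithmetical formula $\varphi_\nu$ is obtained from $\varphi$ by
      replacing, for $s,t\in T$, each atom $s=t$ by $\nu(s)=\nu(t)$, each atom
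      $s\succ t$ by $\nu(s)>\nu(t)$, and each $|s|$ by $u_{x_{\nu(s)}}$.
  \end{itemize}
  The algorithm guesses $\nu$, checks that $C_\nu$ is flat, guesses an
  extension $D$ of $C_\nu$ by at most $3n^2$ atoms, and accepts if
  $\varphi_\nu\wedge A(D)$ is satisfiable. By Fact~\ref{fact:ilp} this takes
  nondeterministic polynomial time.

  For correctness, note the following, which is checked atom by atom.
  \begin{enumerate}
    \item[$(*)$] Let $t_n\succ\dots\succ t_1$ be ground terms, and let
      $s\theta=t_{\nu(s)}$ for all $s\in T$. Then, for any values of the
      numerical variables of $\varphi$, the formula $\varphi$ is true under
      $\theta$ if and only if $\varphi_\nu$ is true with $u_{x_i}=|t_i|$.
  \end{enumerate}

  Suppose that the algorithm accepts, and take a solution of
  $\varphi_\nu\wedge A(D)$. Lemma~\ref{lem:sound} gives a solution
  $x_i\mapsto t_i$ of $C_\nu$ with $|t_i|=u_{x_i}$. Put $y\theta=t_{\nu(y)}$
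  for each variable $y\in T$. By induction on $s$, the definitions in $C_\nu$
  give $s\theta=t_{\nu(s)}$ for all $s\in T$. So $\varphi$ is satisfiable by
  $(*)$.

  Conversely, let $\theta$ be a solution of $\varphi$. List the distinct values
  $s\theta$, $s\in T$, as $t_n\succ\dots\succ t_1$, and define $\nu$ by
  $s\theta=t_{\nu(s)}$. Then $x_i\mapsto t_i$ is an injective solution of
  $C_\nu$, and $C_\nu$ is flat because any definition of $x_i$ is determined
  by $t_i$. Lemma~\ref{lem:complete} gives an extension $D$ by at most $3n^2$
  atoms and a solution of $A(D)$ with $u_{x_i}=|t_i|$. By $(*)$, this solution
  together with the numerical values of $\theta$ satisfies $\varphi_\nu$. So
  the algorithm accepts.
\end{proof}

\begin{theorem}
\label{thm:main}
  If $\Sigma$ has two or more symbols, then the existential theory of
  $(\TA(\Sigma),\succ)$ is NP-complete.
\end{theorem}
\begin{proof}
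  The upper bound is a special case of Theorem~\ref{thm:np}. For the lower
  bound, note that there is a ground term other than $a$. Hence a
  propositional formula is satisfiable if and only if the result of replacing
  each propositional variable $P_i$ by $x_i=a$ is satisfiable in
  $\TA(\Sigma)$.
\end{proof}

\citet{KV05} also show, by encoding linear Diophantine equations, that
conjunctions alone can be NP-hard. For completeness we include a direct
reduction.

\begin{theorem}
\label{thm:conj}
  There is a Knuth-Bendix order for which constraint solving is NP-complete,
  even for conjunctions of atoms $s\succ t$.
\end{theorem}
\begin{proof}
  Take constants $a,b$ and a ternary symbol $g$, with $w(a)=w(g)=1$, $w(b)=2$
  and any precedence. The only term of weight $4$ is $g(a,a,a)$, the terms of
  weight $5$ are $g(a,a,b)$, $g(a,b,a)$ and $g(b,a,a)$, and the least term of
  weight $6$ is $g(a,b,b)$. So
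  \[
    g(a,b,b)\succ g(x,y,z)\ \wedge\ g(x,y,z)\succ g(a,a,a)
  \]
  says that one of $x,y,z$ is $b$ and the other two are $a$. Conjunctions of
  such constraints express one-in-three 3SAT without negated literals, which
  is NP-complete \citep{Sch78}. Membership in NP is Theorem~\ref{thm:np}.
\end{proof}

\section{Related work and open problems}
\label{sec:related}

The closest work is \citep{KV05}, and we know of no other proof of the NP
bound for arbitrary Knuth-Bendix orders. From that paper we take the structure
$\TA^+(\Sigma)$, the strategy of reducing to linear arithmetic on weights, the
notion of height (there called $f$-height) with its effect on the order, and
the idea of an existential formula saying that a weight contains at least $N$
terms. Lemmas~\ref{lem:periodic} and~\ref{lem:index} are versions of their
counting results, which already use a threshold linear in $N$ and a table of
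truncated counts below it.

The proofs differ in three places. First, Korovin and Voronkov remove the
heaviest terms of a chained constraint one row at a time. To show that the
constraint shrinks, they divide the new variables into blue, red and green
ones and treat each kind separately. Here this is replaced by the closure rule
of Lemma~\ref{lem:complete}, whose cost is bounded at once because $W$ is
fixed in advance. Since variables are named by their values, no equation ever
has to be solved. Second, they prove that solutions can be chosen with small
heights, and from then on work with equivalence up to $f$. We need no such
bound, since heights are unknowns of the arithmetical formula. Third, they
count terms through the numbers of occurrences of each symbol and an
enumeration by depth, where we use the inequality $c(u+p)\geq2c(u)$ and the
usual recurrence for counting trees.

Guessing how all subterms of the input are ordered, as our map $\nu$ does, goes
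back to the work of \citet{Com90} on lexicographic path orders; see also
\citep{Nie93}. \citet{ZSM06} use counting constraints to decide term algebras
with a length function, and \citet{ZSM05} prove that the full first-order
theory of a Knuth-Bendix order is decidable. Unfolding terms until the
remaining variables have enough possible values underlies the procedures of
\citet{SDK10} and \citet{HR18} for algebraic data types, which do not treat
the Knuth-Bendix order. The latter also exclude cyclic definitions by
arithmetic, as (A1) does. \citet{BLW23} study Knuth-Bendix constraints whose
terms are bounded by a ground term, and show by a reduction from a variant of
3SAT that these remain NP-hard.

Like the original theorem, our result concerns a fixed order. The constants
$K$ and $p$, and the degree of the polynomial in Lemma~\ref{lem:index}, depend
on $\Sigma$ and $w$, while the bound in Lemma~\ref{lem:complete} does not. We
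leave open whether an equally short counting argument covers the case in which
the signature and the weights, written in binary, are part of the input.

\end{document}
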